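\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\wN}{\widetilde{\mathcal{N}}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\oL}{\overline{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bbr}{\bar{\mathbf{r}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Mdet}{\operatorname{Mdet}}
\newcommand{\Gsign}{\textup{G-sign}}

\title{Higher simple structure sets of spherical space forms}
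\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the higher simple structure sets of all odd-dimensional topological spherical space forms in terms of the Wall groups of the fundamental group. This extends the known calculation for lens spaces. We also give closed formulas for the invariants which detect the torsion. These are new for lens spaces as well, where they answer a question of Balko, Macko, Niepel and Rusin.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=S^n/G$ be the orbit space of a free topological action of a finite group on a sphere of odd dimension $n\geq 3$. Our main result, Theorem~\ref{thm:main}, determines the abelian group $\sS^s_\partial(X\times D^m)$ for every such action and every $m\geq0$ with $n+m\geq5$. The answer is explicit except for one direct summand, which is read off from a Wall group of $G$. That summand is zero for cyclic groups, and we list it for generalized quaternion $2$-groups.

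For cyclic $G$ the problem has been solved in stages. When $m=0$ the solution is due to Wall \cite[14D, 14E]{Wall} and L\'opez de Medrano \cite{LdM} for $|G|$ odd or equal to $2$, and to Macko and Wegner \cite{MW1,MW2} in general. When $m\geq1$ it is due to Madsen and Rothenberg \cite{MR} for $|G|$ odd or equal to $2$, and to Balko, Macko, Niepel and Rusin, first for $|G|=2^K$ \cite{BMNR1} and then for all orders \cite{BMNR2}. For non-cyclic groups there are classification results of Thomas \cite{Thomas} on certain metacyclic groups and of Laitinen and Madsen \cite{LM} on $SL_2(\mathbb F_p)$, and Cappell and Shaneson \cite{CS2} studied $s$-cobordisms of $3$-dimensional quaternionic space forms; see the survey \cite{Ham}. We know of no earlier determination of the group $\sS^s(X)$ when $G$ is a quaternion group. Its torsion turns out to follow a different pattern from that of lens spaces.

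Our second result concerns invariants. In \cite{MW1,BMNR1} the torsion is detected by homomorphisms which come from an abstract splitting. An inductive description of them is given in \cite{MW2}, and \cite[Section 7]{BMNR1} asks for a non-inductive one, noting that the problem is open already for $m=0$. Theorem~\ref{thm:invariants} gives a closed formula, valid for all space forms. Like the Eells--Kuiper invariant, it combines two rational numbers into an integer.

The strategy of comparing the $\rho$-invariant with the normal invariant is that of \cite{Wall,MW1,BMNR1}. We also rely on Wall's calculation of $L$-groups \cite{WallVI} and on the description of the assembly map in \cite{TW,HMTW}. We move the extension problem to the classifying space of a Sylow $2$-subgroup, which handles all $m$ and all actions together. There we need three further ingredients: a partial fraction argument which diagonalizes the cyclic case (Lemma~\ref{lem:fractions}), precise information on signatures over quaternion groups (Lemma~\ref{lem:lattice}), and a quaternionic version of Wall's formula for the $\rho$-invariant (Theorem~\ref{thm:formula-Q}).

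Section~\ref{sec:results} states the results. Section~\ref{sec:general} collects what we use from surgery theory, and Section~\ref{sec:space-form} reduces the calculation to an extension problem. Section~\ref{sec:rho} treats the $\rho$-invariant. The proofs are completed in Section~\ref{sec:calc}, and Section~\ref{sec:final} comments on their scope.

\section{Results}\label{sec:results}

Throughout, $X=S^n/G$ is as above, $m\geq 0$ and $q=n+m\geq5$. The manifold $X$ is orientable, and we fix an orientation. Let $P$ be a Sylow $2$-subgroup of $G$, of order $2^K$. It is trivial, \emph{cyclic} (by which we mean also $K\geq1$), or \emph{quaternion} (generalized quaternion, $K\geq3$). In the last case $n=4e-1$ for some $e$. Put $b=\dim H_1(G;\ZZ/2)$.

\begin{thm}\label{thm:main}
There is an isomorphism
\[
\sS^s_\partial(X\times D^m)\cong F\oplus\ZZ^{\delta}\oplus W_{q+1}(G)\oplus\bigoplus_{i=1}^{c}\ZZ/2^{\min\{a_i,K\}}\oplus(\ZZ/2)^{c'},
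\]
with the following notation.
\begin{enumerate}
\item For even $q$ we have $F=0$. For odd $q$ the group $F$ is the image of the reduced $\rho$-invariant $\wrho_\partial$. It is free abelian. Its rank is the number of non-trivial irreducible real representations of $G$ if $q\equiv3 \pmod 4$, and the number of those of complex type if $q\equiv1\pmod 4$.
\item $\delta=1$ if $m$ is a positive multiple of $4$, and $\delta=0$ otherwise.
\item $W_j(G)$ is the torsion subgroup of the cokernel of the assembly map $H_j(BG;\bL)\to L_j^s(\ZZ G)$.
\item $a_i=2i+1$ if $P$ is quaternion and $i$ is even, and $a_i=2i$ otherwise.
\item If $P$ is trivial, then $c=0$, and $c'$ is $1$ for $m\equiv2\pmod4$ and $0$ otherwise.
\item If $P$ is cyclic, then $c=\#\{0<j<n \mid j\equiv q \bmod 4\}$ for odd $q$ and $c=0$ for even $q$, and $c'=\#\{2\leq j\leq n\mid j\equiv q+2 \bmod 4\}$.
\item If $P$ is quaternion, then $c$ and $c'$ are given by the table
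\[
\begin{array}{c|cccc}
m \bmod 4&0&1&2&3\\ \hline
c&e-1&0&0&0\\
c'&b(e-1)&be&be+e-1&e-1
\end{array}
\]
\end{enumerate}
\end{thm}

By Proposition~\ref{prop:terms}, for even $j$ the group $W_j(G)$ is the torsion subgroup of the reduced Wall group $\widetilde L^s_j(\ZZ G)$. For $j\equiv3\pmod 4$ it is the quotient of $L_3^s(\ZZ G)$ by a copy of $(\ZZ/2)^b$. For $j\equiv1 \pmod 4$ it is $L_1^s(\ZZ G)$, divided by a copy of $\ZZ/2$ if $P$ is quaternion. It vanishes for cyclic $G$ by \cite{HT}, so Theorem~\ref{thm:main} contains the calculations of \cite{MW1,MW2,BMNR1,BMNR2}.

\begin{cor}\label{cor:Q}
If $G$ is quaternion of order $2^K$, then $W_{q+1}(G)$ is elementary abelian of rank $0$, $2^{K-2}+2-K$, $0$, $2^{K-3}-1$ for $m\equiv0,1,2,3\pmod4$ respectively. In particular, for $e\geq2$,
\[
\sS^s(S^{4e-1}/G)\cong\ZZ^{2^{K-2}+2}\oplus\bigoplus_{i=1}^{e-1}\ZZ/2^{\min\{a_i,K\}}\oplus(\ZZ/2)^{2e-2},
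\]
where $(a_i)=(2,5,6,9,10,13,\dots)$.
\end{cor}

\begin{cor}\label{cor:sphere}
For $m\geq2$ we have $\sS^s(X\times S^m)\cong\sS^s_\partial(X\times D^m)\oplus\sN(X)$, where $\sN(X)$ is the group of normal invariants of $X$.
\end{cor}

We turn to the invariants. By the \emph{principal case} we mean that $P$ is cyclic and $q$ is odd, or that $P$ is quaternion and $q\equiv3\pmod4$. Only then can $c$ be positive. In this case write
\[
q=4u+3-2\nu,\qquad \nu\in\{0,1\}.
\]
Identify $P$ with a subgroup $C$ of $S^1$, or with a subgroup $\langle C,\mathbf j\rangle$ of $S^3\subset\HH$ where $C\subset S^1$. Let $N=|C|$, let $\chi\colon C\to S^1$ be the inclusion, and put
\[
f=\frac{1+\chi}{1-\chi},\qquad w=\chi+\chi^{-1}-2 .
\]
Let $\Lambda_u\subset\ZZ[y]$ be the group of polynomials of degree at most $u$ with zero constant term. The normal invariant of $x\in\sS^s_\partial(X\times D^m)$ determines a polynomial $p_x\in\Lambda_u$ modulo $2^K$, as explained in Subsection~\ref{sub:cyclic}. Let $T_j$ be the Chebyshev polynomials of the first kind, and put
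\[
U(v)=(1+v)^{1-\nu}\prod_{1\leq 2^j\leq N/4}T_{2^j}(1+2v)\ \in\ 1+v\ZZ[v].
\]
For $i\geq1$, a polynomial $p\in\Lambda_u$ and a function $\varphi$ defined on $C\smallsetminus 1$, let
\begin{align*}
\tau_i(p)&=\text{the coefficient of $v^{-i}$ in }p(1/v)/U(v)\in\ZZ((v)),\\
\lambda_i(\varphi)&=\frac1{8N}\sum_{g\in C\smallsetminus1}\varphi(g)\,f(g)^\nu\, w(g)^i\,\chi(g)^{N/2}.
\end{align*}

\begin{thm}\label{thm:invariants}
For $1\leq i\leq c$ the formula
\[
\bbr_i(x)=\begin{cases}
2^{a_i-K}\big(\tau_i(p_x)+4^{-i}N\lambda_i(\wrho_\partial(x))\big)\bmod 2^{a_i}&\text{if }a_i<K,\\
\tau_i(p_x)\bmod 2^K&\text{if }a_i\geq K
\end{cases}
\]
defines a homomorphism $\sS^s_\partial(X\times D^m)\to\ZZ/2^{\min\{a_i,K\}}$. Let $\br(x)\in(\ZZ/2)^{c'}$ be the component of the normal invariant defined in Section~\ref{sec:space-form}. Then $(\bbr_1,\dots,\bbr_c,\br)$ restricts to a split surjection on the torsion subgroup, with kernel $W_{q+1}(G)$. Hence it can be taken as the projection onto the last two terms in Theorem~\ref{thm:main}.
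\end{thm}

\section{Higher structure sets and the assembly map}\label{sec:general}

For a compact topological manifold $Z$, the set $\sS^s_\partial(Z)$ consists of the simple homotopy equivalences $Z'\to Z$ from compact manifolds which are homeomorphisms on the boundary. They are taken up to homeomorphism of the source and homotopy relative to the boundary.

Let $\bL$ be the $1$-connective quadratic $L$-spectrum of $\ZZ$, and let $Y$ be a connected space of CW type with fundamental group $\pi$. Ranicki \cite{Ran} constructs a natural exact sequence of abelian groups
\[
H_{q+1}(Y;\bL)\xrightarrow{\theta}L^s_{q+1}(\ZZ\pi)\xrightarrow{\partial}S_q(Y)\xrightarrow{\eta}H_q(Y;\bL)\xrightarrow{\theta}L^s_q(\ZZ\pi),
\]
where $\theta$ is the assembly map and $S_q$ is the simple version of his $\mathbb S_{q+1}$. If $Y$ is a closed oriented $n$-manifold, this is the surgery exact sequence of $Y\times D^m$, and $S_q(Y)=\sS^s_\partial(Y\times D^m)$ \cite[Chapter 18]{Ran}. Writing $\oL_{q+1}(Y)$ and $\wN_q(Y)$ for the cokernel and kernel of $\theta$, we get
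\begin{equation}\label{eq:ses}
0\to\oL_{q+1}(Y)\to S_q(Y)\xrightarrow{\eta}\wN_q(Y)\to0 .
\end{equation}
Structures on a manifold lift to its finite covers. On normal invariants lifting is the homology transfer $\tr$, and $\theta$ takes $\tr$ to the restriction map of $L$-groups.

Taylor and Williams \cite{TW} split $\bL_{(2)}$ into Eilenberg--MacLane spectra, compatibly with the periodicity map $S^4\wedge\bL\to\bL$. This gives
\begin{equation}\label{eq:split}
H_q(Y;\bL)_{(2)}=\bigoplus_{i\geq1}H_{q-4i}(Y;\Zt)\oplus\bigoplus_{i\geq1}H_{q-4i+2}(Y;\ZZ/2).
\end{equation}
The decomposition is natural for stable maps, in particular for transfers. For $Y=B\pi$ the restrictions of $\theta$ to the summands are denoted by
\[
\mathcal I_j\colon H_j(\pi;\Zt)\to L^s_j(\ZZ\pi)_{(2)},\qquad\kappa_j\colon H_j(\pi;\ZZ/2)\to L^s_{j+2}(\ZZ\pi)_{(2)}.
\]
The next theorem is due to Taylor and Williams and to Hambleton, Milgram, Taylor and Williams \cite{HMTW}, and it includes the example of Cappell and Shaneson \cite{CS1}. It is stated in this form in \cite[Theorem A]{HU}.

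\begin{thm}\label{thm:kappa}
For a cyclic or quaternion $2$-group the maps $\mathcal I_0$, $\kappa_0$ and $\kappa_1$ are injective. So is $\kappa_3$ in the quaternion case. All the other $\mathcal I_j$ and $\kappa_j$ vanish.
\end{thm}

Let $R(\pi)$ be the complex character ring of a finite group $\pi$, and let $\QQ R^\pm(\pi)$ be the eigenspaces of complex conjugation on $\QQ\otimes R(\pi)$. The following facts are due to Wall \cite[Section 7]{WallV}, \cite[3.3, 5.2]{WallVI}; see also \cite{HT}.

\begin{thm}\label{thm:L}
\begin{enumerate}
\item For finite $\pi$ the groups $L^s_j(\ZZ\pi)$ are finitely generated, have no odd torsion, and are finite for odd $j$. The signature $\Gsign\colon L^s_{2k}(\ZZ\pi)\to\QQ R^{(-1)^k}(\pi)$ is a rational isomorphism.
\item If $P$ is cyclic, then $\widetilde L^s_{2k}(\ZZ P)$ is torsion free, $L_1^s(\ZZ P)=0$ and $L^s_3(\ZZ P)=\ZZ/2$. The image of $\Gsign$ is $\{4(\xi+(-1)^k\bar\xi)\mid\xi\in R(P)\}$.
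\item If $P$ is quaternion, then $L_0^s(\ZZ P)$ is torsion free and $\widetilde L_2^s(\ZZ P)=0$. The groups $L_1^s(\ZZ P)$ and $L_3^s(\ZZ P)$ are elementary abelian, of ranks $2^{K-2}+3-K$ and $2^{K-3}+1$.
\end{enumerate}
\end{thm}

Of the last sentence, the proofs of Theorems~\ref{thm:main} and~\ref{thm:invariants} use only that $L_1^s(\ZZ Q_8)$ has order $4$.

\section{The long surgery exact sequence for a space form}\label{sec:space-form}

Let $X_P=S^n/P$. For $Y=X$ or $BP$ we single out two subgroups of \eqref{eq:split}. In the principal case $A_q(Y)$ is the sum of those summands $H_{q-4i}(Y;\Zt)$ which are finite, and otherwise $A_q(Y)=0$. The group $B_q(Y)$ is the sum of all the other finite summands on which $\theta$ vanishes. Denote by $\gamma$ the composite
\[
H_q(X;\bL)\xrightarrow{\tr}H_q(X_P;\bL)\to H_q(BP;\bL).
\]

\begin{prop}\label{prop:terms}
\begin{enumerate}
\item Theorem~\ref{thm:kappa} holds for $G$, with the cases distinguished by $P$. The maps $\oL_{q+1}(X)\to\oL_{q+1}(BG)$ and $\oL_{q+1}(X_P)\to\oL_{q+1}(BP)$ are isomorphisms.
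\item $\wN_q(X)_{(2)}=\Zt^\delta\oplus A_q(X)\oplus B_q(X)$, where $A_q(X)\cong(\ZZ/2^K)^c$ and $B_q(X)\cong(\ZZ/2)^{c'}$.
\item $\wN_q(BP)=A_q(BP)\oplus B_q(BP)$, and $B_q(BP)$ is elementary abelian. The map $\gamma$ sends $B_q(X)$ into $B_q(BP)$. It sends $A_q(X)$ isomorphically onto the $c$ summands of $A_q(BP)$ of lowest homological degree.
\end{enumerate}
\end{prop}

\begin{proof}
On each summand of \eqref{eq:split}, transfer to $P$ followed by projection is multiplication by the odd number $[G:P]$. So the vanishing statements for $G$ follow from those for $P$ by naturality, and the injectivity statements follow by restriction. The reduced $\bL$-homology of $BG$ is finite, and $\theta$ kills its odd part. Thus only homology in degrees at most $3$ contributes to the image of $\theta$. Since $BG$ is obtained from $X$ by attaching cells of dimension at least $n+1\geq4$, and likewise for $X_P$, we obtain (1).

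We have $H_n(X;\ZZ)=\ZZ$ and $H_j(X;\ZZ)=H_j(G;\ZZ)$ for $j<n$. If $P$ is trivial or cyclic, then $G$ has a normal $2$-complement. Hence for $j>0$ the group $H_j(G;\Zt)$ is $\ZZ/2^K$ in odd degrees and zero in even degrees. If $P$ is quaternion, then $G$ has $2$-period $4$ by \cite{Swan}, and $H_*(G;\Zt)$ is a summand of $H_*(P;\Zt)$. So for $j>0$
\[
H_j(G;\Zt)=(\ZZ/2)^b,\ 0,\ \ZZ/2^K,\ 0\qquad\text{for }j\equiv1,2,3,0\pmod4.
\]
In the range $0\leq j\leq n$, the mod $2$ Betti numbers of $X$ are therefore all $1$ when $P$ is cyclic, and they repeat the pattern $1,b,b,1$ when $P$ is quaternion. When $P$ is trivial, $X$ is a mod $2$ homology sphere.

By (1), the kernel of $\theta$ is obtained by deleting at most one summand from \eqref{eq:split}. Modulo $4$, we delete $H_0(-;\Zt)$ for $q\equiv0$, $H_0(-;\ZZ/2)$ for $q\equiv2$, $H_1(-;\ZZ/2)$ for $q\equiv3$, and $H_3(-;\ZZ/2)$ for $q\equiv1$ if $P$ is quaternion. The summand $H_n(X;\Zt)$ occurs exactly when $\delta=1$. Counting what is left gives (2) and the first sentence of (3). Finally, $\gamma$ respects the summands and is injective on those of degree less than $n$. This gives the rest.
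\end{proof}

We define $\br(x)$ to be the component of $\eta(x)$ in $B_q(X)$. Both ends of \eqref{eq:ses} are now understood at the prime $2$, and the extension remains to be found.

\section{The $\rho$-invariant}\label{sec:rho}

\subsection{Definition and properties}

Let $q$ be odd and let $\pm$ be the sign of $(-1)^{(q+1)/2}$. For a finite group $\pi$, let $\QQ\wR^\pm(\pi)$ be the image of $\QQ R^\pm(\pi)$ modulo the regular character. We regard its elements as functions on $\pi\smallsetminus1$. Let $\Sigma_\pi\subset\QQ\wR^\pm(\pi)$ be the image of $L^s_{q+1}(\ZZ\pi)$ under $\Gsign$.

If $Z$ is a closed oriented $q$-manifold over $B\pi$, then some multiple $kZ$ bounds over $B\pi$, and $\rho(Z)\in\QQ\wR^\pm(\pi)$ is $1/k$ times the equivariant signature of a null-bordism \cite{AS}, \cite[14B]{Wall}. For a structure $h\colon Z'\to Z$ one puts $\wrho(h)=\rho(Z')-\rho(Z)$. A structure on $Y\times D^m$, $m\geq1$, extends by the identity to $Y\times S^m$, and this defines $\wrho_\partial$ \cite{MR,CM}. For $m=0$ we set $\wrho_\partial=\wrho$. Lifting to a finite cover restricts these functions to the corresponding subgroup.

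Since $H_q(B\pi;\bL)$ is finite, there is a unique homomorphism
\[
\rho\colon S_q(B\pi)\to\QQ\wR^\pm(\pi)\quad\text{with}\quad\rho\circ\partial=\Gsign .
\]
Its kernel is the torsion subgroup, by Theorem~\ref{thm:L}(1). The following standard observation includes the additivity of $\wrho_\partial$, for which see also \cite{CM}.

\begin{lem}\label{lem:rho}
For a closed oriented $n$-manifold $Y$ with fundamental group $\pi$, the map $\wrho_\partial$ is the composite of $S_q(Y)\to S_q(B\pi)$ with $\rho$.
\end{lem}

\begin{proof}
After extending by the identity, we may consider a structure $h$ on a closed $q$-manifold. The oriented topological bordism of $B\pi\times\mathrm{G/TOP}$ is rationally zero in odd degrees. So for some $k>0$ the union of $k$ copies of $h$ bounds a degree one normal map over $B\pi$. Its surgery obstruction $\sigma\in L^s_{q+1}(\ZZ\pi)$ satisfies $\Gsign(\sigma)=k\wrho(h)$. The normal map gives a locally Poincar\'e null-cobordism of the quadratic complex representing $k[h]$, and this null-cobordism assembles to $\sigma$. Hence $\partial\sigma=k[h]$ in $S_q(B\pi)$, and so $\rho[h]=\wrho(h)$.
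\end{proof}

The map $\rho$ induces $[\rho]\colon\wN_q(B\pi)\to\QQ\wR^\pm(\pi)/\Sigma_\pi$. In the principal case $\oL_{q+1}(BP)=\widetilde L^s_{q+1}(\ZZ P)$ is torsion free, and therefore
\begin{equation}\label{eq:tors}
\eta\colon\operatorname{Tors}S_q(BP)\xrightarrow{\cong}\ker[\rho].
\end{equation}
In that case $P$ acts freely on $S^q$ by left scalar multiplication. The map $S^q/P\to BP$ is an isomorphism on $H_j(-;\bL)$ for $j\leq q+1$, because $\pi_j\bL=0$ for $j<2$. Thus $S_q(BP)=\sS^s(S^q/P)$.

\subsection{The formula of Wall for cyclic groups}\label{sub:cyclic}

Let $C\subset S^1$ have order $N=2M$, a power of $2$, and let $q=2d-1=4u+3-2\nu$. An element $s\in\sN(\CC P^{d-1})$ has splitting invariants $s_{4i}\in\ZZ$ along $\CC P^{2i}$ for $1\leq i\leq u$. They identify $\sN(\CC P^{d-1})$ modulo torsion with $\ZZ^u$ \cite[14C]{Wall}. We encode them in the polynomial
\begin{equation}\label{eq:p}
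p_s=\begin{cases}\sum_{i=1}^us_{4i}\,y(1+y)^{u-i}&\text{if }\nu=0,\\
s_{4u}\,y+\sum_{i=1}^{u-1}s_{4i}\,y^2(1+y)^{u-i-1}&\text{if }\nu=1.\end{cases}
\end{equation}
This identifies $\ZZ^u$ with $\Lambda_u$. Note that $f^2-1=4/w$ and $fw=\chi^{-1}-\chi$. For $p\in\Lambda_u$ put
\[
\hrho(p)=\begin{cases}8\,p(4/w)&\text{if }\nu=0,\\ 2fw\,p(4/w)&\text{if }\nu=1.\end{cases}
\]
Thus $\hrho(p_s)=\sum_i8s_{4i}f^{d-2i-2}(f^2-1)$, except that for $\nu=1$ the last term is $8s_{4u}f$.

\begin{thm}[{\cite[14C.4]{Wall}, \cite[Proposition 4.12]{MW1}}]\label{thm:formula-C}
If the pullback $t\in\sN(S^q/C)$ of $s$ has zero surgery obstruction, then $[\rho](t)=\hrho(p_s)$ modulo $\Sigma_C$.
\end{thm}

We translate this into homology. Poincar\'e duality gives $\sN(\CC P^{d-1})=H_{q-1}(\CC P^\infty;\bL)$. It turns the pullback into the circle transfer, which is induced by a stable map $S^1\wedge\CC P^\infty_+\to BC_+$ and so respects \eqref{eq:split}. The transfer takes $[\CC P^j]$ to the generator $[S^{2j+1}/C]$. The homomorphism $s\mapsto p_s$ vanishes on the mod $2$ summands, and gives an isomorphism
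\[
\Gamma_q:=\bigoplus_{i=1}^uH_{q-1-4i}(\CC P^\infty;\Zt)\cong\Lambda_u\otimes\Zt .
\]
The $c$ summands of lowest degree correspond to $\Lambda_c\otimes\Zt$. Indeed, they are carried by a linear subspace of $\CC P^{d-1}$ which is disjoint from a linear $\CC P^{2(u-c)}$. So on them $s_{4i}=0$ for $i\leq u-c$, which means $\deg p_s\leq c$. Both subgroups are direct summands of rank $c$, so they are equal.

In the principal case, whether $P$ is cyclic or quaternion, the assignment $[\CC P^j]\mapsto[S^{2j+1}/P]$ now gives an identification
\begin{equation}\label{eq:A}
A_q(BP)=\Gamma_q/2^K\Gamma_q=\Lambda_u/2^K\Lambda_u .
\end{equation}
Under it, the transfer from $P$ to a subgroup $C_0$ or $\langle C_0,\mathbf j\rangle$, with $C_0\subset C$, is reduction of coefficients. By Proposition~\ref{prop:terms}, $\gamma$ identifies $A_q(X)$ with $\Lambda_c/2^K\Lambda_c$. For $x\in S_q(X)$ we let $p_x\in\Lambda_u$ be any representative of the component of $\gamma\eta(x)$ in $A_q(BP)$. Theorem~\ref{thm:formula-C} says that
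\begin{equation}\label{eq:formula-C}
[\rho](p+\beta)=\hrho(p)\qquad\text{for }p\in\Lambda_u,\ \beta\in B_q(BC).
\end{equation}

The kernel of this map was found by Macko and Wegner \cite[Section 5]{MW1}. We need it in a more explicit form, which we derive directly.

Write $w=z+z^{-1}-2$ for an indeterminate $z$. Then $\psi_j=z^j+z^{-j}=2T_j(1+w/2)$ lies in $\ZZ[w]$. Put
\[
\Phi=(w+4)^{1-\nu}\,\frac{z^M-z^{-M}}{z-z^{-1}}=(w+4)^{1-\nu}\prod_{1\leq2^j\leq N/4}\psi_{2^j}.
\]
This is a monic element of $\ZZ[w]$ of degree $M-\nu$, and
\begin{equation}\label{eq:Phi}
\Phi\equiv w^{M-\nu}\pmod2,\qquad\Phi(4v)=2^{1-2\nu}N\,U(v).
\end{equation}
Its roots are simple. They are the values of $w$ on $C\smallsetminus1$ if $\nu=0$, and on $C\smallsetminus\{\pm1\}$ if $\nu=1$. Hence every $\varphi\in\QQ\wR^\pm(C)$ can be written uniquely as
\[
\varphi=4(fw)^\nu\,\omega_\varphi(w),\qquad\omega_\varphi\in\QQ[w],\quad\deg\omega_\varphi<\deg\Phi .
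\]
By Theorem~\ref{thm:L}(2), $\varphi\in\Sigma_C$ if and only if $\omega_\varphi\in\ZZ[w]$ and, when $\nu=0$, the number $\omega_\varphi(0)$ is even.

\begin{lem}\label{lem:fractions}
\begin{enumerate}
\item We have $\omega_\varphi/\Phi=\sum_{i\geq1}\lambda_i(\varphi)w^{-i}$ in $\QQ[[w^{-1}]]$. In particular $\lambda_i(\Sigma_C)\subset\ZZ$.
\item Let $p\in\Lambda_u$ and $h_i=4^i\tau_i(p)/N$. Then
\begin{equation}\label{eq:omega}
\omega_{\hrho(p)}=2^{1-2\nu}p(4/w)-\Phi\cdot\sum_{i=1}^uh_iw^{-i},
\end{equation}
and $h_i+\lambda_i(\hrho(p))\in2\ZZ$ for all $i$.
\item $\hrho(p)\in\Sigma_C$ if and only if all the $h_i$ are integers.
\item For $k\leq u$ the map $(\tau_1,\dots,\tau_k)\colon\Lambda_k\to\ZZ^k$ is an isomorphism, and $\tau_i(\Lambda_k)=0$ for $i>k$. In particular $\hrho(p)\in\Sigma_C$ implies $4^up\in N\Lambda_u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By partial fractions, the coefficient of $w^{-i}$ is the sum of $\omega_\varphi w^{i-1}/\Phi'$ over the roots of $\Phi$. At a root with $z\neq-1$, differentiation gives
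\[
\Phi'=\frac{Nz^M}{w}\quad(\nu=0),\qquad\Phi'=\frac{Nz^M}{(fw)^2}\quad(\nu=1).
\]
Such a root arises from two elements of $C$. For $\nu=0$ there is also the root with $z=-1$, which arises from one element and has $\Phi'=2Nz^M/w$. As $z^M=\pm1$, the sum is $\lambda_i(\varphi)$. The second claim follows because $\Phi$ is monic.

(2) By \eqref{eq:Phi}, with $w=4v$, we have $2^{1-2\nu}p(4/w)/\Phi=p(1/v)/(NU(v))$. The principal part of this function at $w=0$ is $\sum h_iw^{-i}$. So the right side of \eqref{eq:omega} is a polynomial. Its degree is less than $\deg\Phi$, and it agrees with $2^{1-2\nu}p(4/w)$ at the roots of $\Phi$. This proves \eqref{eq:omega}. Now divide by $\Phi$ and expand in powers of $w^{-1}$. Since $2^{1-2\nu}p(4/w)\in2\ZZ[w^{-1}]$, the second claim follows from (1).

(3) Necessity follows from (1) and (2). If the $h_i$ are integers, then $\omega_{\hrho(p)}\in\ZZ[w]$. For $\nu=0$ its constant term is congruent modulo $2$ to $h_M=4^M\tau_M(p)/(2M)$, which is even.

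(4) Since $U\in1+v\ZZ[v]$, the matrix $(\tau_i(y^j))$ is integral and unitriangular.
\end{proof}

\subsection{The summands of order two}

In this subsection $q$ may have either parity.

\begin{prop}\label{prop:B}
Every element of $B_q(BP)$ is the image under $\eta$ of an element $x\in S_q(BP)$ with $2x=0$. In particular $[\rho]$ vanishes on $B_q(BP)$ for odd $q$.
\end{prop}

\begin{proof}
By Theorems~\ref{thm:kappa} and~\ref{thm:L}, the group $\oL_{q+1}(BP)$ is zero if $P$ is trivial, if $P$ is cyclic and $q$ is even, and if $P$ is quaternion and $q\equiv1\pmod 4$. In these cases there is nothing to prove. For cyclic $P$ and odd $q$ use \eqref{eq:formula-C} and \eqref{eq:tors}.

Let $P$ be quaternion. The elements which lift as required form a subgroup, and this subgroup is natural for group homomorphisms. Cap product with the mod $2$ Euler class of $\HH$ gives isomorphisms $H_{j+4}(-;\ZZ/2)\cong H_j(-;\ZZ/2)$, $j\geq0$, for all non-trivial subgroups of $P$. They commute with inclusions and automorphisms.

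For $q\equiv2,3\pmod4$ the summands of $B_q(BP)$ are groups $H_j(P;\ZZ/2)$ with $j\geq4$ and $j\equiv0,1\pmod 4$. Like $H_0$ and $H_1$, they are generated by classes from cyclic subgroups. So the cyclic case applies.

For $q\equiv0\pmod 4$ the summands are $H_{4i+2}(P;\ZZ/2)$. By periodicity and the Bockstein, these are naturally isomorphic to $H_1(P;\ZZ)=(\ZZ/2)^2$. Since $P$ is generated by its subgroups isomorphic to $Q_8$, we may assume $P=Q_8$. An automorphism $\alpha$ of $Q_8$ of order $3$ then satisfies $1+\alpha+\alpha^2=0$ on $B_q(BQ_8)$. The group $\oL_{q+1}(BQ_8)=L_1^s(\ZZ Q_8)/\operatorname{im}\kappa_3$ has order $2$. If $x$ is any lift of $t\in B_q(BQ_8)$, then so is $x'=-(\alpha+\alpha^2)x$. As $2x\in\oL_{q+1}(BQ_8)$, we get $2x'=-(\alpha+\alpha^2)(2x)=0$.
\end{proof}

\subsection{Signatures over quaternion groups}

Let $Q=\langle C,\mathbf j\rangle\subset S^3$ be quaternion, with $|C|=N=2M$. It has four linear characters, all rational. Its other irreducible characters are $V_j=\operatorname{Ind}_C^Q\chi^j$ for $0<j<M$. The character $V_j$ equals $\psi_j$ on $C$ and vanishes outside $C$. Two of them, $V_j$ and $V_{j'}$, are Galois conjugate if $j$ and $j'$ have the same $2$-adic valuation. For even $j$, the character $V_j$ comes from a dihedral quotient and belongs to a factor $M_2(E)$ of $\QQ Q$, with $E$ totally real. The $V_j$ with odd $j$ belong to a totally definite quaternion algebra $\mathcal D$.

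The next lemma is an application of Wall's arithmetic methods. We give the proof because the exponents $a_i$ depend on its exact form.

\begin{lem}\label{lem:lattice}
Let $I\subset R(Q)$ be the image of $L_0^s(\ZZ Q)$ under $\Gsign$.
\begin{enumerate}
\item $I$ contains $8R(Q)$. It contains $4(V_j-V_{j'})$ whenever $j$ and $j'$ are even and have the same $2$-adic valuation.
\item In an element of $I$ all multiplicities are divisible by $4$. Those of the linear characters, and of the $V_j$ with odd $j$, are divisible by $8$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Inducing $4(\chi^j+\chi^{-j})$ from $C$ gives $8V_j\in I$. Next we use the exact sequence of the arithmetic square \cite[Section 6]{WallV},
\[
L_0(\ZZ Q)\to L_0(\widehat\ZZ Q)\oplus L_0(\QQ Q)\to L_0(\widehat\QQ Q).
\]
Here all groups are decorated by the kernel of the reduced norm on $K_1$, and $\widehat\QQ$ is the ring of finite ad\`eles. Since $SK_1(\ZZ Q)=0$ \cite[Chapter 14]{Oliver}, the first group maps to $L_0^s(\ZZ Q)$. So a class in $L_0(\QQ Q)$ which vanishes in $L_0(\widehat\QQ Q)$ has its signature in $I$.

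By Morita equivalence, a factor $E$ or $M_2(E)$ of $\QQ Q$ contributes to $L_0(\QQ Q)$ the Witt group of quadratic forms over $E$ of even rank and trivial discriminant. Such a form vanishes ad\`elically if it is hyperbolic at every finite place. For $E=\QQ$ the sum of eight squares is such a form, and this gives $8\xi\in I$ for linear $\xi$. Distinct conjugates $V_j$ and $V_{j'}$, with $j$ even, correspond to two real places of $E$. Take the norm form of the quaternion algebra over $E$ ramified at exactly these two places. It has signature $4$ there and is hyperbolic at all other places. Hence $\pm4V_j\pm4V_{j'}\in I$ for some choice of signs, and the signs do not matter because $8R(Q)\subset I$.

(2) A linear character gives an even unimodular form over $\ZZ$, so its multiplicity is divisible by $8$. Restriction to $C$ shows that the multiplicity of each $V_j$ is divisible by $4$.

Let $J$ be the hermitian matrix of a simple non-singular quadratic form over $\ZZ Q$. Its augmentation is even and unimodular. So it has even rank $2l$, and its reduction to $\mathbb F_2$ has Arf invariant zero. The ring $\widehat\ZZ_2Q$ is complete and local with residue field $\mathbb F_2$, so the form becomes hyperbolic over it \cite{WallIII}. Write $J=\Theta^*J_0\Theta$, where $J_0$ is the hyperbolic matrix and $\Theta\in GL_{2l}(\widehat\ZZ_2Q)$.

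All characters of $Q$ are real, so $\Nrd(\Theta)^2=\Nrd(J)/\Nrd(J_0)$. This element has finite order, since the form is simple. By a theorem of Wall \cite[Theorem 7.3]{Oliver}, the torsion in the image of $K_1(\widehat\ZZ_2Q)$ in $K_1(\widehat\QQ_2Q)$ consists of the classes of $\pm g$ with $g\in Q$. These have reduced norm $1$ in $\mathcal D$. Hence $\Nrd_{\mathcal D}(\Theta)=1$.

Now consider the Moore determinant $\Mdet$ of hermitian matrices over $\mathcal D$. It is a polynomial defined over the centre of $\mathcal D$, which becomes the Pfaffian after splitting $\mathcal D$. On a diagonal matrix it is the product of the entries, and it satisfies $\Mdet(\Theta^*J_0\Theta)=\Nrd_{\mathcal D}(\Theta)\Mdet(J_0)$ after any extension of scalars. Therefore $\Mdet(J)=\Mdet(J_0)$ in the centre of $\mathcal D$. At the real place belonging to $V_j$, with $j$ odd, diagonalize $J$ over $\HH$, and let $l'$ be the number of negative entries. Comparing signs gives $l'\equiv l\pmod2$. So the signature $2l-2l'$ over $\HH$ is divisible by $4$. The real representation $\HH$ has character $2V_j$, so the multiplicity of $V_j$ is divisible by $8$.
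\end{proof}

\subsection{The formula of Wall for quaternion groups}

Extend $w$ to $S^3$ by $w(g)=2\operatorname{Re}(g)-2$. Then $f^2=1+4/w$ and $\hrho(p)=8p(4/w)$ are defined on $Q\smallsetminus1$. Joins were used in \cite{Wall,MW1} to evaluate $\rho$ for cyclic groups. Here we use them to realize prescribed values of $\rho$, and then find the normal invariant by passing through a much larger group.

\begin{thm}\label{thm:formula-Q}
Let $q=4u+3$. Under \eqref{eq:A} we have $[\rho](p+\beta)=\hrho(p)$ modulo $\Sigma_Q$, for all $p\in\Lambda_u$ and $\beta\in B_q(BQ)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:B} we may ignore $\beta$.

\emph{Step 1: we may assume $\deg p<u$.} For every finite group $\pi$, periodicity gives a map $S_q(B\pi)\to S_{q+4}(B\pi)$. It is compatible with the periodicity isomorphism of $L$-groups, so it preserves $\rho$. On the groups $A_q$ it is induced by the inclusion $\Gamma_q\subset\Gamma_{q+4}$. Let $p'\in\Lambda_{u+1}\otimes\Zt$ be the image of $p$ under this inclusion. For every cyclic $2$-group $C'\subset S^1$, formula \eqref{eq:formula-C} shows that $p$ and $p'$ have the same value of $[\rho]$ as elements of $A_{q+4}(BC')$. By Lemma~\ref{lem:fractions}(4), $4^{u+1}(p-p')$ is divisible by every power of $2$. So $p'=p$, and we may replace $q$ by $q+4$.

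\emph{Step 2: for every quaternion group $Q'=\langle C',\mathbf j\rangle$ there is $x\in\sS^s(S^q/Q')$ with $\rho(x)=\hrho(p)$.} The function $\hrho(p)$ is an integral combination of the $8f^{2j}$ with $0\leq j<u$, so it suffices to realize these. We have $q-4j\geq7$. By Lemma~\ref{lem:lattice}(1) and Wall realization, there is a simple homotopy equivalence of PL manifolds $h\colon Z\to S^{q-4j}/Q'$ for which $\wrho(h)$ is the constant function $8$. This settles $j=0$. For $j>0$, note that the universal cover $\widetilde Z$ is a PL sphere. So
\[
\widetilde h*\mathrm{id}\colon\widetilde Z*S^{4j-1}\to S^{q-4j}*S^{4j-1}=S^q
\]
is an equivariant homotopy equivalence of spheres with free $Q'$-actions.

The reduced chain complex of a join is, up to a shift, the tensor product of the reduced chain complexes. Hence the algebraic mapping cone of $\widetilde h*\mathrm{id}$ has a based filtration whose quotients are the cone of $\widetilde h$ and acyclic complexes induced from the trivial group. Its Whitehead torsion therefore vanishes, and the map of orbit spaces defines an element of $\sS^s(S^q/Q')$.

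The $\rho$-invariant is multiplicative under joins \cite[14A]{Wall}; we apply this to each cyclic subgroup of $Q'$. Moreover $\rho(S^{4j-1}/Q')=f^{2j}$, since every element of $S^3$ is conjugate to an element of $S^1$. So our structure has $\wrho=8f^{2j}$.

\emph{Step 3.} Choose $Q'\supset Q$ such that $4^u|Q|$ divides $|C'|$, and take $x$ as in Step 2. Write $\eta(x)=p'+\beta'$ with $p'\in\Lambda_u$ and $\beta'\in B_q(BQ')$. Lifting $x$ to $S^q/C'$ and using \eqref{eq:formula-C}, we find $\hrho(p-p')\in\Sigma_{C'}$. By Lemma~\ref{lem:fractions}(4), $p\equiv p'$ modulo $|Q|$. Hence the lift of $x$ to $S^q/Q$ has normal invariant $p+\tr\beta'$, where $\tr\beta'\in B_q(BQ)$. Its $\rho$-invariant is $\hrho(p)$, and the theorem follows from Proposition~\ref{prop:B}.
\end{proof}

\section{Calculations}\label{sec:calc}

We first find the kernel of $[\rho]$ in the principal case. Put $\varepsilon_i=2$ if $P$ is quaternion and $i$ is odd, and $\varepsilon_i=1$ otherwise. Since $N=2^K$ for cyclic $P$ and $N=2^{K-1}$ for quaternion $P$, we have
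\begin{equation}\label{eq:eps}
\frac{4^i}{\varepsilon_iN}=2^{a_i-K}.
\end{equation}

\begin{prop}\label{prop:kernel}
In the principal case $\lambda_i(\Sigma_P)\subset\varepsilon_i\ZZ$ for all $i$. For $p\in\Lambda_u$ we have $\hrho(p)\in\Sigma_P$ if and only if $2^{a_i}\tau_i(p)\equiv0\pmod{2^K}$ for all $i$.
\end{prop}

\begin{proof}
For cyclic $P$ this is Lemma~\ref{lem:fractions}. Let $P=Q$ be quaternion, so that $\nu=0$ and $M$ is even. For a function on $Q\smallsetminus1$ we form $\omega$ from its restriction to $C\smallsetminus 1$.

The linear characters of $Q$ restrict to $1$ or $\chi^M$, and $\chi^M=-1-\psi_1-\dots-\psi_{M-1}$ on $C\smallsetminus1$. So for $\varphi\in\Sigma_Q$, Lemma~\ref{lem:lattice}(2) shows that $\omega_\varphi$ is integral, and congruent modulo $2$ to a sum of polynomials $\psi_{2j}=\psi_j^2-2$. Thus $\omega_\varphi$ is a polynomial in $w^2$ modulo $2$. By \eqref{eq:Phi} and Lemma~\ref{lem:fractions}(1), $\lambda_i(\varphi)$ is an integer, and it is even for odd $i$.

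By \eqref{eq:eps}, the stated congruences say that $h_i\in\varepsilon_i\ZZ$, where $h_i=4^i\tau_i(p)/N$. Their necessity now follows from Lemma~\ref{lem:fractions}(2).

Conversely, suppose they hold, and put $\omega=\omega_{\hrho(p)}$. The function $w$ has the same set of values on $Q\smallsetminus1$ as on $C\smallsetminus1$. So $\hrho(p)=4\omega(w)$ on $Q\smallsetminus1$. By \eqref{eq:omega},
\[
\omega\in\ZZ[w],\qquad\omega\equiv\sum_ih_iw^{M-i}\pmod2 .
\]
If $h_i$ is odd, then $i$ is even and $4^i\leq N$, and hence $M\geq4i\geq8$. Since $w=V_1-2$, Lemma~\ref{lem:lattice}(1) gives $8\ZZ[w]\subset\Sigma_Q$. It is therefore enough to show that $4w^{M-i}\in\Sigma_Q$ for such $i$.

Write $(z+z^{-1})^{M/4-i}=\sum_lb_lz^l$. Only even $l$ with $|l|<M/4$ occur, and $b_l=b_{-l}$. Modulo $2$ we have $w^{3M/4}\equiv\psi_{M/4}\psi_{M/2}=\psi_{M/4}+\psi_{3M/4}$, and so
\[
w^{M-i}\equiv\sum_lb_l\,(\psi_{M/4+l}-\psi_{3M/4+l})\pmod{2\ZZ[w]}.
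\]
Each bracket has the form $\psi_j-\psi_{j+M/2}$ with $j$ even and $0<j<M/2$. The elements of $Q\smallsetminus C$ have order $4$, and $4$ divides $M/2$, so this function vanishes outside $C$. Hence it equals $V_j-V_{j+M/2}$. The numbers $j$ and $j+M/2$ have the same $2$-adic valuation, so Lemma~\ref{lem:lattice}(1) completes the proof.
\end{proof}

We return to the group $G$. In the principal case let $\bar A\subset A_q(X)$ be the kernel of $[\rho]\circ\gamma$, and otherwise let $\bar A=0$. By Lemma~\ref{lem:fractions}(4), the $\tau_i$ with $i\leq c$ are coordinates on $A_q(X)=\Lambda_c/2^K\Lambda_c$. By \eqref{eq:formula-C}, Theorem~\ref{thm:formula-Q} and Proposition~\ref{prop:kernel}, in these coordinates
\begin{equation}\label{eq:Abar}
\bar A=\bigoplus_{i=1}^c2^{\max\{K-a_i,0\}}\ZZ/2^K\ZZ\ \cong\ \bigoplus_{i=1}^c\ZZ/2^{\min\{a_i,K\}}.
\end{equation}

\begin{prop}\label{prop:two}
Let $T$ be the $2$-primary torsion subgroup of $S_q(X)$. There is a split exact sequence
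\[
0\to W_{q+1}(G)\to T\xrightarrow{\eta}\bar A\oplus B_q(X)\to0 .
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:terms}(1), the torsion subgroup of $\oL_{q+1}(X)$ is $W_{q+1}(G)$. It is a $2$-group, because $\oL_{q+1}(X)$ is the quotient of $\widetilde L^s_{q+1}(\ZZ G)$ by a finite subgroup. So it is the kernel of $\eta|T$.

For $x\in T$ we have $\eta(x)\in A_q(X)\oplus B_q(X)$. In the principal case $\wrho_\partial(x)=0$, and the same holds for the lift of $x$ to $X_P$. By Lemma~\ref{lem:rho} we get $[\rho](\gamma\eta(x))=0$. With Proposition~\ref{prop:B} this shows that $\eta(T)\subset\bar A\oplus B_q(X)$ in all cases.

On the subgroup $\gamma(\bar A\oplus B_q(X))$ of $\wN_q(BP)$ there is a homomorphism $\sigma$ to $S_q(BP)$ with $\eta\sigma=\mathrm{id}$. In the principal case it is given by \eqref{eq:tors}. Otherwise it is obtained by applying Proposition~\ref{prop:B} to a basis.

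Since $\oL_{q+1}(X_P)\cong\oL_{q+1}(BP)$, the group $S_q(X_P)$ is the fibre product of $\wN_q(X_P)$ and $S_q(BP)$ over $\wN_q(BP)$. So $t\mapsto(\tr t,\sigma\gamma t)$ is a homomorphism $\bar A\oplus B_q(X)\to S_q(X_P)$. Composing it with $S_q(X_P)\to S_q(X)$, we obtain a homomorphism into $T$. Its composite with $\eta$ is multiplication by the odd number $[G:P]$, which is an automorphism of $\bar A\oplus B_q(X)$. Hence the sequence is exact and splits.
\end{proof}

\begin{prop}\label{prop:odd}
The group $S_q(X)$ has no odd torsion.
\end{prop}

\begin{proof}
Let $\ell$ be an odd prime and suppose $\ell x=0$. Let $H$ be a Sylow $\ell$-subgroup of $G$, which is cyclic, and put $X_H=S^n/H$. Let $t\in H_q(X_H;\bL)$ be the transfer of $\eta(x)$. This transfer is injective at $\ell$, and $\oL_{q+1}(X)$ has no $\ell$-torsion. So it suffices to prove $t=0$.

At $\ell$, the reduced Atiyah--Hirzebruch spectral sequences of $X_H$ and $BH$ are concentrated in odd total degree, and so they collapse. This settles the case of even $q$. Let $q$ be odd. The map between the spectral sequences is injective in filtration less than $n$, and the term of filtration $n$ for $X_H$ is torsion free. So it suffices to show that $t$ maps to zero in $H_q(BH;\bL)$.

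The lift of $x$ to $X_H$ has $\wrho_\partial=0$. By Lemma~\ref{lem:rho}, its image in $S_q(BH)$ has $\rho=0$. As before, $S_q(BH)$ is the simple structure set of a $q$-dimensional lens space with fundamental group $H$. Since $|H|$ is odd, $\rho$ is injective on it \cite[14E.7]{Wall}. So the image of the lift is zero, and hence so is the image of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $S_q(X)$ is finitely generated. Its torsion subgroup is given by Propositions~\ref{prop:two} and~\ref{prop:odd}, together with \eqref{eq:Abar} and Proposition~\ref{prop:terms}(2). By \eqref{eq:ses}, its rank is $\delta$ plus the rank of $\widetilde L^s_{q+1}(\ZZ G)$. The latter rank is zero for even $q$. For odd $q$ it is the dimension of $\QQ\wR^\pm(G)$, which is the number stated in (1). The image $F$ of $\wrho_\partial$ is finitely generated and contains $\Sigma_G$, so it is free of that rank.
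\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
The class of $p_x$ modulo $2^K$ is additive in $x$. This proves the first claim when $a_i\geq K$. Let $a_i<K$. By Lemma~\ref{lem:rho}, \eqref{eq:formula-C} and Theorem~\ref{thm:formula-Q}, the restriction of $\wrho_\partial(x)$ to $P\smallsetminus1$ is $\hrho(p_x)+\varphi$ for some $\varphi\in\Sigma_P$. By \eqref{eq:eps}, the number which defines $\bbr_i(x)$ equals
\[
\frac{4^i\tau_i(p_x)/N+\lambda_i(\hrho(p_x))}{\varepsilon_i}+\frac{\lambda_i(\varphi)}{\varepsilon_i}.
\]
Both terms are integers, by Lemma~\ref{lem:fractions}(2) and Proposition~\ref{prop:kernel}. In the defining formula, a change of $p_x$ by an element of $2^K\Lambda_u$ changes the value by a multiple of $2^{a_i}$. So $\bbr_i$ is well defined and additive.

On the torsion subgroup $\wrho_\partial$ vanishes, and there $\bbr_i(x)=2^{\min\{a_i-K,0\}}\tau_i(p_x)$. These maps give the isomorphism in \eqref{eq:Abar}. The rest follows from Propositions~\ref{prop:two} and~\ref{prop:odd}.
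\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:Q} and~\ref{cor:sphere}]
A quaternion group of order $2^K$ has $b=2$ and has $2^{K-2}+3$ irreducible real representations. So Corollary~\ref{cor:Q} follows from Theorems~\ref{thm:main}, \ref{thm:kappa} and~\ref{thm:L}(3).

For $m\geq2$ the projection $X\times S^m\to X$ has a section and is an isomorphism on fundamental groups. Comparing the exact sequences gives
\[
S_q(X\times S^m)\cong S_q(X)\oplus H_q(X\times S^m,X;\bL).
\]
The last term is $H_n(X;\bL)\cong\sN(X)$.
\end{proof}

\section{Final remarks}\label{sec:final}

The universal cover of $X$ enters our arguments only through homology. In particular the group $\sS^s_\partial(X\times D^m)$ depends only on $G$, $n$ and $m$, and not on the action.

Two questions are not treated here. First, we do not evaluate $W_*(G)$ for every group with periodic cohomology. This is a question about the torsion in Wall groups alone, and in general it involves the arithmetic of cyclotomic fields; see \cite{WallVI,HT}. Second, passing from structures to homeomorphism types requires the action of the simple self-equivalences of $X$. The formulas of Theorem~\ref{thm:invariants} may help to describe that action on the torsion.

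\end{document}
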